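\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\id}{id}
\newcommand{\AutOP}{\Aut^{\otimes,\partial}}
\newcommand{\K}{\mathbf{k}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\Rep}{\mathbf{Rep}}
\newcommand{\one}{\underline{1}}
\newcommand{\Le}{\leqslant}
\newcommand{\Ge}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}
\title[A short proof of the differential Tannaka theorem]{A short proof of Tannaka's theorem for linear differential algebraic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

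\maketitle

\begin{abstract}
By a theorem of Ovchinnikov, a linear differential algebraic group and its
differential Hopf algebra can be recovered from the finite dimensional
representations of the group, the forgetful functor, and the prolongation
functor. We give a short proof. Pairing the matrix coefficients of the group
with those of an automorphism of the forgetful functor produces a differential
algebra, and this algebra is the graph of the required point of the group.
The proof uses neither local finiteness of the regular representation nor
the classical Tannaka theorem.
\end{abstract}

\section{Introduction}
Every point of a linear algebraic group acts on all finite dimensional
representations, compatibly with morphisms and tensor products. Tannaka's
theorem says that every compatible family of operators comes from a unique
point (\cite[Section 2.5]{Springer}, \cite[Proposition 2.8]{DM}).

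Linear differential algebraic groups, introduced by Cassidy
\cite{Cassidy,CassidyRep}, are groups of matrices cut out by polynomial
differential equations. Ovchinnikov \cite{Ovch} showed that Tannaka's theorem
holds for such a group $G$ if the operators are also required to respect a
prolongation functor $V\mapsto V^{(1)}$ \cite[Theorem 2]{Ovch}. He then rebuilt
the differential Hopf algebra $A$ of $G$ from the representations
\cite[Theorem 3 and Section 6.4]{Ovch}.

We reprove both results, as Theorems~\ref{Tannaka} and~\ref{Recover}.
Given a compatible family $\lambda$ over a differential algebra $B$, we form
the set $\Gamma\subset A\times B$ of all pairs
$$
(\text{a matrix coefficient of } G,\ \ \text{the same matrix coefficient of } \lambda).
$$
Direct sums, tensor products, and prolongations make $\Gamma$ a differential
algebra. It maps onto $A$ because $G$ is a matrix group. It maps injectively
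because a vanishing coefficient comes from an invariant subspace, which
$\lambda$ must preserve. So $\Gamma$ is the graph of a homomorphism $A\to B$,
which is the point we want.

Sections~\ref{Basics} and~\ref{Representations} fix the definitions.
The proofs are in Section~\ref{Main}, and they quote no other results.
Section~\ref{Partial} treats several derivations.

Let us compare this with earlier work. The proof in \cite{Ovch} follows
\cite{Springer}. It uses local finiteness of the regular representation, extends
$\lambda$ to infinite dimensional modules, and identifies its action on $A$ with
a translation. The Hopf algebra is recovered by a further argument, in which the
axioms are checked one at a time. Kamensky gave a model theoretic proof for points
in fields \cite{KamModel}, and later a proof by reduction to the classical theorem
\cite{KamOperators}; see also the work of Gillet, Gorchinskiy, and Ovchinnikov
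\cite{GGO}. These three papers also characterize the categories that occur, a question
we do not address. The reduction is the shortest earlier route that we know.
In our setting it amounts to applying the classical theorem to $\Spec A$, which
need not be of finite type, and then checking compatibility with the derivation.
The main work is then inside the classical theorem. Its usual proofs exhaust $A$ by
finite dimensional subobjects \cite{Springer,JS} or use Chevalley's theorem on
stabilizers and pass to a limit \cite{DM}. Here all of this is replaced by
taking the kernel of one linear map.

The individual ingredients have precedents. The calculus of matrix
coefficients is classical, and the formula for the derivative of a coefficient is
from \cite[Lemma 4]{Ovch}. The device of Lemma~\ref{Linear}, which writes a sum
of coefficients as a single one and explains its vanishing by a subobject, is
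used for periods by Huber and W\"ustholz \cite{HW} and by H\"ormann
\cite[Lemma 2.6 and Corollary 4.2]{Hormann}. Our contribution is to combine
these into a direct proof of the two theorems.

\section{Basic definitions}\label{Basics}
\subsection{Differential algebra}
Let $\K$ be a field with a derivation $\partial$. Its characteristic is
arbitrary, and tensor products are taken over $\K$. A \emph{$\partial$-$\K$-algebra} is a
commutative unital $\K$-algebra with a derivation extending $\partial$. We write
$\Hom(A,B)$ for the set of $\K$-algebra homomorphisms commuting with
$\partial$. Products $A\times B$ are differentiated componentwise, and tensor
products $A\otimes B$ by the Leibniz rule. A \emph{differential Hopf algebra} is a
$\partial$-$\K$-algebra with a Hopf algebra structure whose comultiplication
$\Delta$, counit $\varepsilon$, and coinverse $S$ commute with $\partial$.

\subsection{Linear differential algebraic groups}
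Let $X=(X_{ij})$ be an $n\times n$ matrix of differential indeterminates.
The differential Hopf algebra $\K\{X,1/\det X\}$ represents $\GL_n$ on
$\partial$-$\K$-algebras.

\begin{definition}
A \emph{linear differential algebraic group} is a group functor
$G:B\mapsto\Hom(A,B)$ on $\partial$-$\K$-algebras, where the differential Hopf
algebra $A$ is a quotient of $\K\{X,1/\det X\}$ for some $n$.
\end{definition}

A Kolchin closed subgroup of $\GL_n$ defined over $\K$ is the case in which $A$ is
its differential coordinate ring. We do not need $A$ to be reduced.
From now on $G$ and $A$ are fixed.

\section{Representations and their prolongations}\label{Representations}
\subsection{Representations}
A \emph{representation} of $G$ is a finite dimensional $\K$-vector space $V$ with
homomorphisms $r_V:G(B)\to\Aut_B(V\otimes B)$, natural in $B$. We identify
$v\in V$ with $v\otimes 1$. Restricting the action of the generic point
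$\id_A\in G(A)$ to $V$ gives a linear map $\rho_V:V\to V\otimes A$, and naturality gives
\begin{equation}\label{Generic}
r_V(g)v=(\id\otimes g)\rho_V(v),\qquad g\in G(B).
\end{equation}
The identities $r_V(gh)=r_V(g)r_V(h)$ and $r_V(e)=\id$ are equivalent to
\begin{equation}\label{Comodule}
(\rho_V\otimes\id)\rho_V=(\id\otimes\Delta)\rho_V,\qquad
(\id\otimes\varepsilon)\rho_V=\id,
\end{equation}
as one sees by taking for $g,h$ the two inclusions $A\to A\otimes A$
(compare \cite[Section 3.2]{Water}). Representations and equivariant linear maps
form a category $\Rep_G$, which we replace by an equivalent small one. It has
the usual direct sums, tensor products, duals, and trivial object $\one=\K$.
Let $\omega$ be the forgetful functor to vector spaces.

\subsection{Prolongation of representations}
The \emph{prolongation} of $V$ is $V^{(1)}=\K[\partial]_{\Le1}\otimes V$. It is
spanned by the vectors $v=1\otimes v$ and $\partial v=\partial\otimes v$, where
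$\partial(\alpha v)=\alpha\,\partial v+\partial(\alpha)v$ for $\alpha\in\K$. For a
$\partial$-$\K$-algebra $B$ there is an additive map
$$
\partial:V\otimes B\to V^{(1)}\otimes B,\qquad
v\otimes b\mapsto\partial v\otimes b+v\otimes\partial b.
$$
A basis $(v_i)$ of $V$ gives a basis $(v_i,\partial v_i)$ of $V^{(1)}$. In these bases
$\partial$ sends a column $b$ to $\binom{\partial b}{b}$. If $r_V(g)$ has matrix
$R$, then $r_{V^{(1)}}(g)$ is defined by the matrix
$$
\begin{pmatrix}R&\partial R\\0&R\end{pmatrix}.
$$
By the Leibniz rule, this is a representation and
$r_{V^{(1)}}(g)\circ\partial=\partial\circ r_V(g)$. It is the only $B$-linear
extension of $r_V(g)$ with this property, so it does not depend on the basis.

Every $u\in V^*$ extends to the linear form $F(u):D\otimes v\mapsto D(u(v))$ on
$V^{(1)}$. We have
\begin{equation}\label{Fu}
(F(u)\otimes\id_B)\circ\partial=\partial\circ(u\otimes\id_B),
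\end{equation}
since both sides send $v\otimes b$ to $\partial(u(v))b+u(v)\partial b$.

\section{Tannaka's theorem}\label{Main}
\subsection{Preliminaries}
\begin{definition}[{\cite[Section 6.1]{Ovch}}]\label{AutDef}
For a $\partial$-$\K$-algebra $B$, the group $\AutOP(\omega)(B)$ consists of the
families $\lambda=(\lambda_V)$ of $B$-linear automorphisms of the modules $V\otimes B$,
$V\in\Rep_G$, such that
\begin{align}
&\lambda_W\circ(\phi\otimes\id_B)=(\phi\otimes\id_B)\circ\lambda_V
\quad\text{for all morphisms }\phi:V\to W,\label{Natural}\\
&\lambda_{V\otimes W}=\lambda_V\otimes\lambda_W,\qquad\lambda_{\one}=\id,\label{Tensor}\\
&\lambda_{V^{(1)}}\circ\partial=\partial\circ\lambda_V.\label{Diff}
\end{align}
\end{definition}

For $g\in G(B)$, the family $r(g)=(r_V(g))$ has these properties. This defines a
morphism of group functors $r:G\to\AutOP(\omega)$.

The \emph{coefficients} of $\lambda$ are the elements
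$$
c^\lambda_V(v,u)=(u\otimes\id_B)(\lambda_Vv)\in B,\qquad v\in V,\ u\in V^*.
$$
They include the matrix entries of each $\lambda_V$, so they determine $\lambda$.
The coefficients of $r(\id_A)$ are denoted by $\psi$. Thus, by~\eqref{Generic},
\begin{equation}\label{Psi}
\psi_V(v,u)=(u\otimes\id)\rho_V(v)\in A,\qquad c^{r(g)}=g\circ\psi.
\end{equation}
A family of bilinear maps $\beta_V:V\times V^*\to M$ into a vector space $M$ is
called \emph{natural} if $\beta_W(\phi v,t)=\beta_V(v,\phi^*t)$ for all morphisms
$\phi:V\to W$ and all $v\in V$, $t\in W^*$. By~\eqref{Natural}, every $c^\lambda$ is natural.
In particular, $\psi$ is natural.

\begin{lemma}\label{Linear}
Every natural family $\beta$ satisfies
\begin{gather}
\beta_V(v,u)+\beta_W(w,t)=\beta_{V\oplus W}\big((v,w),(u,t)\big),\label{Sum}\\
\psi_V(v,u)=0\ \Longrightarrow\ \beta_V(v,u)=0.\label{Vanish}
\end{gather}
\end{lemma}
\begin{proof}
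For~\eqref{Sum}, write $(v,w)=(v,0)+(0,w)$ and apply naturality to the inclusions
of $V$ and $W$ in $V\oplus W$.

For~\eqref{Vanish}, let $N$ be the kernel of $\varphi=\psi_V(\,\cdot\,,u):V\to A$,
so that $v\in N$. Applying $u$ to the first tensor factor in~\eqref{Comodule} gives
$$
(\varphi\otimes\id)\rho_V=\Delta\varphi,\qquad\varepsilon\varphi=u.
$$
The first identity shows that $\rho_V(N)\subset\ker(\varphi\otimes\id)=N\otimes A$,
so $N$ is a subrepresentation. The second shows that $u|_N=0$. Naturality for
$N\subset V$ now gives $\beta_V(v,u)=\beta_N(v,u|_N)=0$.
\end{proof}

\begin{lemma}\label{Algebra}
The coefficients $c=c^\lambda$ of any $\lambda\in\AutOP(\omega)(B)$ satisfy
\begin{align}
c_V(v,u)\,c_W(w,t)&=c_{V\otimes W}(v\otimes w,u\otimes t),\qquad c_{\one}(1,1)=1,\label{Product}\\
\partial\big(c_V(v,u)\big)&=c_{V^{(1)}}(\partial v,F(u)).\label{Derivative}
\end{align}
Moreover, every element of $A$ has the form $\psi_V(v,u)$.
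\end{lemma}
\begin{proof}
Formulas~\eqref{Product} restate~\eqref{Tensor}. By~\eqref{Fu} and~\eqref{Diff},
$$
\partial\big((u\otimes\id)\lambda_Vv\big)=(F(u)\otimes\id)(\partial\lambda_Vv)
=(F(u)\otimes\id)(\lambda_{V^{(1)}}\partial v),
$$
which is~\eqref{Derivative}. By \eqref{Sum}, \eqref{Product}, and \eqref{Derivative},
the elements $\psi_V(v,u)$ form a $\partial$-$\K$-subalgebra of $A$. It contains
the images of the generators $X_{ij}$ and $1/\det X$, because these are coefficients of
the representations $\K^n$ and $\det^{-1}$. So it is all of $A$.
\end{proof}

\subsection{The theorem}
\begin{theorem}\label{Tannaka}
The morphism $r:G\to\AutOP(\omega)$ is an isomorphism of group functors on
$\partial$-$\K$-algebras.
\end{theorem}
\begin{proof}
Let $\lambda\in\AutOP(\omega)(B)$ and put
$$
\Gamma=\left\{\big(\psi_V(v,u),\,c^\lambda_V(v,u)\big)\ \big|\
V\in\Rep_G,\ v\in V,\ u\in V^*\right\}\subset A\times B.
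$$
Formulas \eqref{Sum}, \eqref{Product}, and \eqref{Derivative} hold in both
coordinates, so $\Gamma$ is a $\partial$-$\K$-subalgebra. The projection
$\Gamma\to A$ is surjective by Lemma~\ref{Algebra}, and its kernel is zero
by~\eqref{Vanish}. Hence $\Gamma$ is the graph of some $g\in\Hom(A,B)=G(B)$, and $g$
is the only map with $c^\lambda=g\circ\psi$. By~\eqref{Psi}, this equation says
exactly that $\lambda=r(g)$.
\end{proof}

\begin{example}
Let $G\subset\GL_1$ be given by $\partial y=0$. Let $V=\K v$ be its standard
representation, and let $u(v)=1$. The defining equation reads
$\psi_{V^{(1)}}(\partial v,F(u))=0$, and the corresponding kernel in
Lemma~\ref{Linear} is the line $N=\K\,\partial v$. If $\lambda_V$ is multiplication by $b$, then
$\lambda_{V^{(1)}}(\partial v)=\partial v\otimes b+v\otimes\partial b$. This lies in
$N\otimes B$ precisely when $\partial b=0$, that is, when $b\in G(B)$.
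\end{example}

\subsection{Recovering the differential Hopf algebra}
As in \cite[Section 6.3]{Ovch}, let $\A$ be the quotient of
$\bigoplus_{V\in\Rep_G}V\otimes V^*$ by the span of the elements
$v\otimes\phi^*t-\phi v\otimes t$, where $\phi:V\to W$ is a morphism, $v\in V$, and
$t\in W^*$. Write $a_V(v,u)$ for the class of $v\otimes u$. With $(v_j)$ and $(u_j)$
dual bases of $V$ and $V^*$, consider the rules
\begin{align}
a_V(v,u)\,a_W(w,t)&=a_{V\otimes W}(v\otimes w,u\otimes t),&1&=a_{\one}(1,1),\label{RuleProduct}\\
\partial a_V(v,u)&=a_{V^{(1)}}(\partial v,F(u)),\label{RuleDiff}\\
\tilde\Delta a_V(v,u)&=\sum_j a_V(v_j,u)\otimes a_V(v,u_j),\label{RuleDelta}\\
\tilde S a_V(v,u)&=a_{V^*}(u,v),&\tilde\varepsilon a_V(v,u)&=u(v).\label{RuleS}
\end{align}

\begin{theorem}\label{Recover}
The rules \eqref{RuleProduct}--\eqref{RuleS} are well defined and make $\A$ a
differential Hopf algebra, finitely generated as a $\partial$-$\K$-algebra. There is
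an isomorphism of differential Hopf algebras $\Phi:\A\to A$ with
$\Phi\circ a_V=\psi_V$ for all $V$.
\end{theorem}
\begin{proof}
Since $\psi$ is natural, $\Phi$ exists as a linear map. It is surjective by
Lemma~\ref{Algebra}. The family $a$ is natural by construction, so
by~\eqref{Sum} every element of $\A$ is a single $a_V(v,u)$. Then $\Phi$ is
injective by~\eqref{Vanish}.

Transport the structure of $A$ to $\A$ along $\Phi$. This makes $\A$ a
differential Hopf algebra with finitely many differential generators. It remains to
see that the transported operations obey the stated rules, that is, that the rules
hold in $A$ with $\psi$ in place of $a$. For \eqref{RuleProduct} and \eqref{RuleDiff}
this is Lemma~\ref{Algebra}. For \eqref{RuleDelta} and \eqref{RuleS}, take
coefficients in
$$
r_V(gh)=r_V(g)r_V(h),\qquad r_V(x^{-1})=r_{V^*}(x)^*,\qquad r_V(e)=\id.
$$
Here $g,h$ are the two inclusions $A\to A\otimes A$ and $x=\id_A$, so that
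$gh=\Delta$, $x^{-1}=S$, and $e=\varepsilon$. By~\eqref{Psi}, the three resulting
identities are the required ones.
\end{proof}

\begin{remark}\label{Affine}
The embedding of $G$ in $\GL_n$ was used only for the last assertion of
Lemma~\ref{Algebra} and for finite generation. That assertion holds for every
differential Hopf algebra, by the following standard argument
\cite[Section 3.3]{Water}. Given $f\in A$, write $\Delta f=\sum f_i\otimes h_i$
with the $h_i$ linearly independent, and let $W$ be the span of the $f_i$. From
$\sum\Delta f_i\otimes h_i=\sum f_i\otimes\Delta h_i$ we get
$\Delta W\subset W\otimes A$, so $W$ is a representation. The counit axioms give
$f\in W$ and $\psi_W(f,\varepsilon|_W)=f$. Hence both theorems hold for all affine
differential group schemes, with $\A$ differentially finitely generated exactly when $A$ is.
\end{remark}

\section{Partial differential case}\label{Partial}
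Suppose that $\K$ and all algebras carry commuting derivations
$\partial_1,\ldots,\partial_m$. Each $\partial_i$ has its own first prolongation, as in
Section~\ref{Representations}, and we impose~\eqref{Diff} and~\eqref{RuleDiff} for
each $i$. Lemma~\ref{Linear} does not involve derivations, and~\eqref{Derivative}
holds for each $\partial_i$ separately. So $\Gamma$ and the set of all
$\psi_V(v,u)$ are stable under every $\partial_i$, and the proofs of both theorems
apply word for word. For $m=0$ they prove the classical theorems.

One may also add to Definition~\ref{AutDef} the analogues of~\eqref{Diff} for the
higher prolongations of \cite[Section 7]{Ovch}. This does not change the group.
The extra conditions can only make it smaller, and every $r(g)$ satisfies them,
because they are the rules that define the action of $G$ on those prolongations.

\section{Conclusions}
Both reconstruction theorems follow from two facts about matrix coefficients.
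They are closed under the operations of a differential algebra
(formula~\eqref{Sum} and Lemma~\ref{Algebra}), and each vanishing coefficient is
explained by a subrepresentation (Lemma~\ref{Linear}). The Hopf algebra axioms for
$\A$ need no separate verification. The proof of Theorem~\ref{Tannaka} also never
uses that the $\lambda_V$ are invertible, so every family of endomorphisms satisfying
\eqref{Natural}--\eqref{Diff} already comes from a point of $G$.

\end{document}
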